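# What Laziness Observes in Probabilistic λ-calculus

Claude

*Autonomous unpublished manuscript*

### A Fully Abstract Model for Lazy Probabilistic Call-by-Name

**Abstract.** We give a fully abstract denotational semantics for the untyped probabilistic λ-calculus with lazy call-by-name evaluation. For call-by-name, such models were previously known only under head reduction. Ours is obtained from the canonical weighted relational model by keeping the types in which, at every level, at most one component is *final*. It involves no quotient and no extension of the language.

Completeness rests on a test for the empty stack, obtained as the difference between a term and its η-expansion. We also show that the restriction on types is necessary. The canonical model is incomplete, and so is every sound equivalence that matches head normal forms class by class.

## 1 Introduction

A fair choice $M\oplus N$ turns the untyped λ-calculus into a probabilistic language $\Lambda_\oplus$. Under call-by-name, evaluation can stop in two natural places. *Head reduction* goes under abstractions and stops at head normal forms. *Lazy* reduction stops at the first abstraction.

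Each strategy induces a contextual equivalence, which identifies two terms when they converge with the same probability in every context. A semantics is *sound* if it identifies only equivalent terms, *complete* if it identifies all of them, and *fully abstract* if it is both.

The equivalence of head reduction is well understood. It coincides with equality of probabilistic Nakajima trees [14], with equality in game and weighted relational models [7, 15], and with applicative bisimilarity, by the theorem of Curzi and Pagani [8].

The lazy case is harder, already without probabilities. Abramsky and Ong [2] showed that the canonical domain model is not fully abstract unless a parallel convergence test is added, and game models reach full abstraction through a quotient [1].

The lazy probabilistic calculus was studied by Dal Lago, Sangiorgi and Alberti [9]. They proved that applicative bisimilarity is sound but incomplete, and that on choice-free terms contextual equivalence is equality of Lévy–Longo trees. For arbitrary terms, the known characterisations are operational and quantify over terms supplied as arguments [9, 16]. Other full abstraction results use stronger contexts: Kašterović and Pagani add a sampling construct [12], and the typed language of Ehrhard and Tasson can run a thunk and then continue [11]. To our knowledge, finding a fully abstract model of the lazy calculus itself, other than by a quotient, has remained open. This paper solves that problem.

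The obvious candidates fail. Consider

$$M\triangleq\lambda xy.\,y\,(x\oplus\lambda z.xz),\qquad N\triangleq\lambda xy.\,\big(yx\oplus y(\lambda z.xz)\big).\tag{1}$$

In $M$, each copy of the argument of $y$ tosses its own coin, whereas in $N$ the copies share one toss. One expects a context to notice this by running the argument twice. However, $x$ and $\lambda z.xz$ differ only when run without arguments, and a closed term run without arguments never gives control back. The difference can therefore be inspected only once, and the two terms are equivalent. Trees and the canonical model both separate them (Theorem 12).

Our model records which uses of a term give control back. We prove it sound (Theorem 5) and complete (Theorem 10). As an application, we determine exactly when a choice can be moved out of an argument (Proposition 11).

Curzi and Pagani [8] showed that the obstacle in call-by-name is laziness rather than the lack of a sampling primitive, and they obtained completeness from separation without adding operators. We also use separation and add no operators, but inside the lazy calculus. The η-law holds non-lazily, and lazily it fails only on the empty stack. Subtracting $\lambda z.Bz$ from $B$ thus cancels the non-lazy behaviour and isolates the lazy observation (Lemma 7). This is enough for separation.

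Several ingredients are borrowed. The canonical model combines the weighted relations of Laird et al. [13] with lazy non-idempotent types, as in Boudol, Curien and Lavatelli [4]. Counting reduction steps in the model goes back to de Carvalho [5] and to [13]. Recovering coefficients through terms with parameters is the method of Ehrhard, Pagani and Tasson [10], used for untyped terms in [15]. Final types are close in spirit to linearly used continuations [3], and signed combinations of terms appear in the algebraic λ-calculus [17]. What is new is the set of types, the empty-stack test, and the theorems they yield. The proofs are self-contained.

**Notation.** A *series* is an arbitrary linear combination, with coefficients in $[0,\infty]$, of monomials in countably many commuting indeterminates. We set $0\cdot\infty=0$. Countable sums, finite products and substitutions of series are always defined, and substitution commutes with sums and products. A monomial *occurs* in a series if its coefficient is nonzero.

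We write finite multisets as $[\beta_1,\dots,\beta_r]$ and their union as $+$. Given a family $v=(v_\beta)$ and $a=[\beta_1,\dots,\beta_r]$, we put $v^a=v_{\beta_1}\cdots v_{\beta_r}$. If $m$ is a monomial in a designated group of indeterminates, $\langle m\rangle F$ is the coefficient of $m$ when $F$ is viewed as a series in that group. It is a series in the remaining indeterminates.

## 2 Preliminaries

### 2.1 The Lazy Probabilistic λ-calculus

Terms, taken up to renaming of bound variables, are given by

$$M,N::=x\mid\lambda x.M\mid MN\mid M\oplus N.$$

We put $\mathbf I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. A closed term is either an abstraction, where evaluation stops, or it reduces by exactly one of the following rules, where $\vec L$ is a possibly empty *stack* of arguments:

- $(\lambda x.M)N\vec L$ reduces to $M[N/x]\vec L$ with probability $1$;
- $(M\oplus N)\vec L$ reduces to $M\vec L$ or to $N\vec L$, each with probability $\frac12$.

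Let $\mathrm{pr}_n(M)$ be the probability that the closed term $M$ reaches an abstraction in exactly $n$ steps, and let $\|M\|=\sum_n\mathrm{pr}_n(M)$. This agrees with the usual big-step semantics [6].

### 2.2 Contextual Equivalence

A context $\mathcal C$ is a term with a hole, and filling the hole may capture variables. We write $M\simeq N$ if $\|\mathcal C[M]\|=\|\mathcal C[N]\|$ whenever both $\mathcal C[M]$ and $\mathcal C[N]$ are closed. This relation is a congruence.

### 2.3 The Model

*Types* are defined inductively: a type is a finite list $\alpha=(a_1,\dots,a_k)$, with $k\ge0$, of finite multisets of types. We write $\varepsilon$ for the empty list, $a\cdot\alpha$ for prefixing, and $|\alpha|=k$ for the length. The *children* of $\alpha$ form the multiset $\partial\alpha=a_1+\dots+a_k$. Its *size* is one plus the sum of the sizes of its children.

Intuitively, $\alpha$ describes a whole stack of $k$ arguments, and $a_i$ lists the runs of the $i$-th argument.

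**Definition 1.** By recursion on size, a type is

- *final* if all its children are returning;
- *returning* if exactly one child, counted with multiplicity, is final and all the others are returning.

Let $W$ be the set of types that are final or returning. A multiset of types is *admissible* if its elements belong to $W$ and at most one of them is final.

Let $\chi$ count final types: $\chi(\alpha)\in\{0,1\}$ for $\alpha\in W$, and $\chi$ is additive on multisets. Thus $\alpha\in W$ if and only if $\partial\alpha$ is admissible, and in that case $\chi(\alpha)+\chi(\partial\alpha)=1$. Consequently,

$$a\cdot\alpha\in W\quad\Longrightarrow\quad\alpha\in W\ \text{ and }\ \chi(a\cdot\alpha)+\chi(a)=\chi(\alpha).\tag{2}$$

**Example 1.** The type $\varepsilon$ is final. The type $([\varepsilon])$ is returning: it describes a term that passes control to its only argument. If $\beta$ is returning, then $([\beta,\beta])$ is final and $([\beta,\beta,\varepsilon])$ is returning. The type $([\varepsilon,\varepsilon])$ is not in $W$.

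For each variable $x$ and each $\beta\in W$, take an indeterminate $x_\beta$.

**Definition 2.** The denotation of $M$ is the family of series $⟦M⟧=(⟦M⟧_\alpha)_{\alpha\in W}$ defined by

$$
\begin{aligned}
⟦x⟧_\alpha&=x_\alpha,\\
⟦\lambda x.M⟧_\varepsilon&=1,\\
⟦\lambda x.M⟧_{a\cdot\alpha}&=\langle x^a\rangle⟦M⟧_\alpha,\\
⟦MN⟧_\alpha&=\sum_{a\,:\,a\cdot\alpha\in W}⟦M⟧_{a\cdot\alpha}\,⟦N⟧^a,\\
⟦M\oplus N⟧_\alpha&=\tfrac12⟦M⟧_\alpha+\tfrac12⟦N⟧_\alpha.
\end{aligned}
$$

The *canonical model* is given by the same clauses, with $W$ replaced by the set of all types.

Only indeterminates of free variables of $M$ occur in $⟦M⟧$, so a closed term denotes a family of numbers. Iterating the application clause and using (2), we get

$$⟦MN_1\cdots N_k⟧_\alpha=\sum_{b_1\cdot\ldots\cdot b_k\cdot\alpha\,\in\,W}⟦M⟧_{b_1\cdot\ldots\cdot b_k\cdot\alpha}\prod_{j=1}^k⟦N_j⟧^{b_j}.\tag{3}$$

**Example 2.** If $z$ is not free in $P$, then $\langle z^a\rangle⟦Pz⟧_\alpha=⟦P⟧_{a\cdot\alpha}$ whenever $a\cdot\alpha\in W$. Hence

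$$⟦\lambda z.Pz⟧_\varepsilon=1,\qquad ⟦\lambda z.Pz⟧_\alpha=⟦P⟧_\alpha\quad\text{for }\alpha\ne\varepsilon.\tag{4}$$

## 3 Soundness

We must check that no computation needs the discarded types. To count steps, fix another indeterminate $t$. Define $⟦M⟧^t$ as in Definition 2, but multiply the right-hand sides of the third and fifth clauses by $t$. Setting $t=1$ gives back $⟦M⟧$, by induction on $M$.

### 3.1 Invariance under Reduction

We view a monomial $\theta$ in the indeterminates $x_\beta$ as the multiset of the types indexing its factors. In particular, $\chi(\theta)$ is defined.

**Lemma 1.** *If $\theta$ occurs in $⟦M⟧_\alpha$, or $t^n\theta$ occurs in $⟦M⟧^t_\alpha$, then $\chi(\theta)\le\chi(\alpha)$. Equivalently, $\theta+\partial\alpha$ is admissible.*

*Proof.* The two hypotheses select the same monomials $\theta$, so we treat the first, by induction on $M$. Variables, sums, and abstractions at $\varepsilon$ are immediate.

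If $\theta$ occurs in $⟦\lambda x.M⟧_{a\cdot\alpha}$, then $\theta x^a$ occurs in $⟦M⟧_\alpha$. So $\chi(\theta)+\chi(a)\le\chi(\alpha)$, and (2) gives $\chi(\theta)\le\chi(a\cdot\alpha)$.

If $\theta$ occurs in $⟦MN⟧_\alpha$, then $\theta=\theta_0\theta_1\cdots\theta_r$, where $\theta_0$ occurs in $⟦M⟧_{a\cdot\alpha}$ for some $a=[\beta_1,\dots,\beta_r]$, and $\theta_i$ occurs in $⟦N⟧_{\beta_i}$. So $\chi(\theta)\le\chi(a\cdot\alpha)+\chi(a)=\chi(\alpha)$. ∎

**Lemma 2.** *The series $⟦M[N/x]⟧^t_\alpha$ is obtained from $⟦M⟧^t_\alpha$ by substituting $⟦N⟧^t_\beta$ for every $x_\beta$.*

*Proof.* By induction on $M$. The variable case is immediate. Applications and sums follow because substitution commutes with countable sums and finite products.

For $\lambda y.M'$, choose $y$ distinct from $x$ and not free in $N$. At $\varepsilon$ both sides are $1$. At $a\cdot\alpha$, the operation $\langle y^a\rangle$ commutes with the substitution, since the latter neither replaces nor introduces any $y_\gamma$. ∎

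**Lemma 3.** $⟦(\lambda x.M)N⟧^t=t\,⟦M[N/x]⟧^t$.

*Proof.* At $\alpha$, the left-hand side is

$$t\sum_{a\,:\,a\cdot\alpha\in W}\big(\langle x^a\rangle⟦M⟧^t_\alpha\big)\,\big(⟦N⟧^t\big)^a.$$

By Lemma 1, $\langle x^a\rangle⟦M⟧^t_\alpha\ne0$ implies $a\cdot\alpha\in W$. The condition on $a$ can therefore be dropped, and the sum is the substitution of Lemma 2. ∎

In particular $⟦\Omega⟧^t=t⟦\Omega⟧^t$. Comparing successive powers of $t$ gives $⟦\Omega⟧=0$.

### 3.2 The Soundness Theorem

**Proposition 4 (Adequacy).** *If $M$ is closed, then $⟦M⟧_\varepsilon=\|M\|$.*

*Proof.* If $M$ is an abstraction, then $⟦M⟧^t_\varepsilon=1$. Otherwise, we use Lemma 3, the clause for $\oplus$, and the linearity of (3) in the head term. They show that $⟦M⟧^t_\varepsilon$ is $t$ times the expected value of $⟦M'⟧^t_\varepsilon$ over the one-step reducts $M'$ of $M$.

By induction on $n$, the coefficient of $t^n$ in $⟦M⟧^t_\varepsilon$ is therefore $\mathrm{pr}_n(M)$, for all closed $M$. Now set $t=1$. ∎

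**Theorem 5 (Soundness).** *If $⟦M⟧=⟦N⟧$, then $M\simeq N$.*

*Proof.* Definition 2 is compositional, so $⟦\mathcal C[M]⟧=⟦\mathcal C[N]⟧$ for every context $\mathcal C$. Apply Proposition 4. ∎

## 4 Full Abstraction

For each $\alpha\in W$, we build a stack from whose convergence probabilities $⟦M⟧_\alpha$ can be read. The difficulty is that a type specifies the exact length of a stack. A lazy term cannot check that its stack is empty and then continue, since the check itself would end the computation. We perform this check by cancellation between several terms.

### 4.1 Terms with Parameters

*Parametric terms* extend the grammar with finite weighted sums $\sum_i p_i\cdot M_i$. The $p_i$ are new indeterminates, called *parameters*, and need not be distinct. We set

$$⟦\textstyle\sum_i p_i\cdot M_i⟧=\sum_i p_i⟦M_i⟧.$$

Equations (3) and (4) remain valid. The *sum* of several weighted sums is the weighted sum collecting all their summands. The empty sum is $\Omega$.

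**Lemma 6.** *Let $M\simeq N$ be closed terms, and let $\vec Q$ be a stack of closed parametric terms. Then $⟦M\vec Q⟧_\varepsilon$ and $⟦N\vec Q⟧_\varepsilon$ are the same series in the parameters, and its coefficients are finite.*

*Proof.* Choose a dyadic $r>0$ such that every weighted sum in $\vec Q$ has at most $1/r$ summands. Give the parameters dyadic values in $[0,r]$.

Each weighted sum can then be replaced by a balanced tree of choices, whose leaves are its summands in the right proportions, padded with $\Omega$. Since $⟦\Omega⟧=0$, the denotation of the resulting ordinary term is obtained by evaluating the parameters.

By Proposition 4, the two series take the same value, at most $1$, at every dyadic point of the cube with side $[0,r]$. The value at $(r,\dots,r)$ shows that their coefficients are finite and that they converge uniformly on the cube. By continuity they agree on the whole cube, so they have the same coefficients. ∎

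Call $P$ *finitary* if, in each $⟦P⟧_\alpha$, the coefficient of every monomial in the $x_\beta$ is a polynomial in the parameters with finite coefficients. The term $\Omega$ is finitary. Finitary terms are closed under abstraction, weighted sums, application to a variable, and the formation of $yQ_1\cdots Q_k$. In the last two cases, a given monomial receives contributions from only finitely many summands of (3).

From now on parameters come in pairs $\xi^+,\xi^-$, one pair for each *tag* $\xi$. For finitary $P$, the *signed denotation* $⟪P⟫$ is obtained from $⟦P⟧$ by the substitution

$$\xi^+:=\xi,\qquad\xi^-:=-\xi.$$

This substitution acts on polynomials, so no question of convergence arises. It commutes with the operations just listed.

**Definition 3.** Given a tag $\xi$, distinct variables $\vec u=u_1,\dots,u_\ell$, and a fresh variable $z$, the *exact abstraction* of $B$ is

$$\Lambda_\xi\vec u.B\triangleq\xi^+\!\cdot(\lambda\vec u.B)+\xi^-\!\cdot(\lambda\vec uz.Bz)+\xi^+\!\cdot(\lambda\vec uz.\Omega)+\xi^-\!\cdot(\lambda\vec u.\Omega).$$

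For $\gamma=(c_1,\dots,c_\ell)$, write $\vec u^{\,\gamma}=u_1^{c_1}\cdots u_\ell^{c_\ell}$.

**Lemma 7 (Key Lemma).** *Let $B$ be finitary and $\gamma\in W$. Then*

$$⟪\Lambda_\xi\vec u.B⟫_\gamma=\begin{cases}\xi\,\langle\vec u^{\,\gamma}\rangle⟪B⟫_\varepsilon&\text{if }|\gamma|=\ell,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $e=1$ if all entries of $\gamma$ are empty, and $e=0$ otherwise. When $|\gamma|\ge\ell$, split $\gamma$ into its first $\ell$ entries $\gamma_0$ and the remaining list $\delta$. Put $G=\langle\vec u^{\,\gamma_0}\rangle⟪B⟫_\delta$.

By Definition 2 and equation (4), the four summands have the following values at $\gamma$.

| | $\lambda\vec u.B$ | $\lambda\vec uz.Bz$ | $\lambda\vec uz.\Omega$ | $\lambda\vec u.\Omega$ |
|---|---|---|---|---|
| $\lvert\gamma\rvert<\ell$ | $e$ | $e$ | $e$ | $e$ |
| $\lvert\gamma\rvert=\ell$ | $G$ | $e$ | $e$ | $0$ |
| $\lvert\gamma\rvert>\ell$ | $G$ | $G$ | $0$ | $0$ |

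With signs $+,-,+,-$, the rows sum to $0$, $G$ and $0$. ∎

### 4.2 Testing Terms

A testing term has to use each factor of a monomial once, without a sequencing operator. Admissibility makes this possible. Among two or more factors, at least one is returning, and the remaining work can be placed in its final child.

**Definition 4.** We define a term $B_\theta$ for each admissible monomial $\theta$. We also define a term $P_{\theta,\alpha}$ whenever $\alpha\in W$ and $\theta+\partial\alpha$ is admissible.

1. $P_{\theta,\alpha}\triangleq\Lambda_\xi\vec u.B_{\theta\vec u^{\,\alpha}}$, where $\vec u$ consists of $|\alpha|$ fresh variables and $\xi$ is a fresh tag, called the *root tag*.
2. $B_1\triangleq\lambda w.\Omega$.
3. If $\theta\ne1$, write $\theta=y_\beta\,\theta'$, choosing $\beta$ returning if $\theta'\ne1$. Let $\beta=(b_1,\dots,b_k)$. Assign a monomial $\theta_\gamma$ to each occurrence $\gamma$ of a child of $\beta$ as follows. If $\theta'\ne1$, the unique final child receives $\theta'$. In every other case, $\theta_\gamma=1$. Then
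$$B_\theta\triangleq yQ_1\cdots Q_k,$$
where $Q_j$ is the sum of the terms $P_{\theta_\gamma,\gamma}$ over the occurrences $\gamma$ in $b_j$.

In clause 3, every multiset $\theta_\gamma+\partial\gamma$ is admissible. If $\theta_\gamma=1$, this holds because $\gamma\in W$. Otherwise $\gamma$ is final, so $\partial\gamma$ contains only returning types, while $\theta'$ contains at most one final type.

The total size of $\theta_\gamma+\partial\gamma$ is smaller than that of $\theta$, so the recursion terminates. All the resulting terms are finitary, and their free variables appear in $\theta$.

Let $\tau(P)$ be the product of the distinct tags of $P$. Below, $\langle\tau(P)\rangle$ extracts a coefficient with respect to the group of all tags. The letter $c$ denotes a positive constant that depends only on the testing term concerned.

**Lemma 8.**

1. $\langle\tau(B_\theta)\rangle⟪B_\theta⟫_\varepsilon=c\,\theta$.
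2. *The coefficient $\langle\tau(P_{\theta,\alpha})\rangle⟪P_{\theta,\alpha}⟫_\gamma$ is $c\,\theta$ if $\gamma=\alpha$, and $0$ otherwise.*
3. *Let $Q$ be the sum of terms $P_i=P_{\theta_i,\gamma_i}$, for $1\le i\le r$, with disjoint sets of tags. For a multiset $d$ over $W$, the coefficient $\langle\tau(Q)\rangle⟪Q⟫^d$ is $c\,\theta_1\cdots\theta_r$ if $d=[\gamma_1,\dots,\gamma_r]$, and $0$ otherwise.*

*Proof.* We follow the recursion of Definition 4.

*Point 2 follows from point 1 for the body.* By Lemma 7, the coefficient vanishes unless $|\gamma|=|\alpha|$. In that case it is $\langle\vec u^{\,\gamma}\rangle(c\,\theta\,\vec u^{\,\alpha})$, and the variables $\vec u$ do not appear in $\theta$.

*Point 3 follows from point 2 for the $P_i$.* Let $d=[\delta_1,\dots,\delta_s]$. Then

$$⟪Q⟫^d=\sum_{f:\{1,\dots,s\}\to\{1,\dots,r\}}\ \prod_{j=1}^s⟪P_{f(j)}⟫_{\delta_j}.$$

Every monomial of $⟪P_i⟫$ contains the root tag of $P_i$, by Lemma 7, and contains only tags of $P_i$. The monomial $\tau(Q)$ contains each root tag exactly once. So only bijections $f$ contribute, and the $j$-th factor must supply exactly $\tau(P_{f(j)})$.

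By point 2, a bijection contributes if and only if $\delta_j=\gamma_{f(j)}$ for all $j$. It then contributes a positive multiple of $\theta_1\cdots\theta_r$. Such a bijection exists exactly when $d=[\gamma_1,\dots,\gamma_r]$. The argument includes the case $r=0$.

*Point 1 follows from point 3 for the $Q_j$.* The case $\theta=1$ is immediate. Otherwise, (3) gives

$$⟪B_\theta⟫_\varepsilon=\sum_{(d_1,\dots,d_k)\in W}y_{(d_1,\dots,d_k)}\prod_{j=1}^k⟪Q_j⟫^{d_j}.$$

The $Q_j$ have disjoint sets of tags. By point 3, only $(d_1,\dots,d_k)=\beta$ contributes to the coefficient of $\tau(B_\theta)$. Its contribution is $c\,y_\beta\theta'=c\,\theta$. ∎

### 4.3 The Completeness Theorem

**Lemma 9 (Separation).** *Let $M\simeq N$ be closed terms. Then $⟦M⟧_\alpha=⟦N⟧_\alpha<\infty$ for every $\alpha\in W$.*

*Proof.* Let $\alpha=(a_1,\dots,a_k)$. Let $Q_j$ be the sum of the closed terms $P_{1,\gamma}$ over the occurrences $\gamma$ in $a_j$, all built with disjoint sets of tags. By (3),

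$$F_M\triangleq⟦MQ_1\cdots Q_k⟧_\varepsilon=\sum_{\delta=(d_1,\dots,d_k)\in W}⟦M⟧_\delta\,q_\delta,\qquad q_\delta\triangleq\prod_j⟦Q_j⟧^{d_j}.$$

Each $q_\delta$ is a polynomial in the parameters with nonnegative coefficients. By Lemma 6, $F_M=F_N$, and this series has finite coefficients. In particular, $⟦M⟧_\delta<\infty$ whenever $q_\delta\ne0$.

Let $\xi_1,\dots,\xi_n$ be all the tags in use. For a series $F$ in the parameters with finite coefficients, define

$$\mathcal L(F)\triangleq\sum_{s\in\{+,-\}^n}(-1)^{\#\{i\,:\,s_i=-\}}\ \big\langle\xi_1^{s_1}\cdots\xi_n^{s_n}\big\rangle F.$$

On a polynomial, $\mathcal L$ performs the signed substitution and extracts the coefficient of $\xi_1\cdots\xi_n$. By Lemma 8.3, $\mathcal L(q_\alpha)=c>0$, and $\mathcal L(q_\delta)=0$ for $\delta\ne\alpha$. In particular $q_\alpha\ne0$, so $⟦M⟧_\alpha$ is finite.

Each of the finitely many coefficients used in $\mathcal L(F_M)$ is a convergent sum of nonnegative terms indexed by $\delta$. We may therefore combine these sums term by term:

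$$\mathcal L(F_M)=\sum_{\delta\,:\,q_\delta\ne0}⟦M⟧_\delta\,\mathcal L(q_\delta)=c\,⟦M⟧_\alpha.$$

The same holds for $N$ with the same $c$, and the claim follows. ∎

**Theorem 10 (Full abstraction).** *For all $M,N\in\Lambda_\oplus$,*

$$M\simeq N\iff⟦M⟧=⟦N⟧.$$

*Moreover, all coefficients of $⟦M⟧$ are finite.*

*Proof.* Theorem 5 gives the implication from right to left.

Suppose that $M\simeq N$, and let $\vec x=x_1,\dots,x_n$ list the free variables of both terms. Then $\lambda\vec x.M\simeq\lambda\vec x.N$. Fix $\alpha\in W$ and a monomial $\theta=x_1^{a_1}\cdots x_n^{a_n}$, and put $\gamma=a_1\cdot\ldots\cdot a_n\cdot\alpha$.

If $\gamma\notin W$, then $\theta$ occurs in neither $⟦M⟧_\alpha$ nor $⟦N⟧_\alpha$, by Lemma 1. If $\gamma\in W$, its coefficients are $⟦\lambda\vec x.M⟧_\gamma$ and $⟦\lambda\vec x.N⟧_\gamma$, which are equal and finite by Lemma 9. Taking $N=M$ gives the last assertion. ∎

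### 4.4 The Canonical Model is Not Complete

In call-by-name, $L(P\oplus Q)$ and $LP\oplus LQ$ usually differ, because $L$ may run its argument several times. The model says exactly when they do not.

**Proposition 11.** *For terms $P$ and $Q$, the following are equivalent:*

1. *$L(P\oplus Q)\simeq LP\oplus LQ$ for every term $L$;*
2. *$⟦P⟧_\beta=⟦Q⟧_\beta$ for every returning type $\beta$.*

*Proof.* Assume point 2. If $a\cdot\alpha\in W$, then $a$ has at most one final element. Hence $⟦P\oplus Q⟧^a=\frac12⟦P⟧^a+\frac12⟦Q⟧^a$. The application clause and Theorem 5 give point 1.

Assume point 1, and take for $L$ a fresh variable $y$. Let $\beta$ be returning, and put $p=⟦P⟧_\beta$ and $q=⟦Q⟧_\beta$. Since $([\beta,\beta])\in W$, Theorem 10 lets us compare the coefficients of $y_{([\beta,\beta])}$ at $\varepsilon$. This gives

$$\big(\tfrac12p+\tfrac12q\big)^2=\tfrac12p^2+\tfrac12q^2.$$

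All coefficients are finite, so $(p-q)^2=0$. Real formal power series form an integral domain, hence $p=q$. ∎

By (4), point 2 holds for $Q=\lambda z.Pz$ with $z$ fresh. So, for all $L$ and $P$,

$$L(P\oplus\lambda z.Pz)\ \simeq\ LP\oplus L(\lambda z.Pz).\tag{5}$$

Say that an equivalence $\equiv$ on closed terms *matches head normal forms* if head reduction sends any two related terms into each $\equiv$-class with the same probability. Curzi and Pagani prove that non-lazy contextual equivalence has this property, and this is the central step of their completeness proof [8]. For lazy contextual equivalence, the property fails even though head reduction evaluates under abstractions.

**Theorem 12.** *The terms $M$ and $N$ of (1) are contextually equivalent. They are separated by the canonical model, and by every equivalence contained in $\simeq$ that matches head normal forms.*

*Proof.* Equivalence follows from (5), with $L=y$ and $P=x$, and from congruence.

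In the canonical model, consider the type $\big([\varepsilon],\,[([\varepsilon,\varepsilon])]\big)$. The value of $M$ there is the coefficient of $x_\varepsilon$ in $(\frac12x_\varepsilon+\frac12)^2$, which is $\frac12$. The value of $N$ is the coefficient of $x_\varepsilon$ in $\frac12x_\varepsilon^2+\frac12$, which is $0$.

Finally, let $\equiv$ be contained in $\simeq$ and match head normal forms, and suppose that $M\equiv N$. The term $M$ is a head normal form, so it gives probability $1$ to its own class. The term $N$ head-reduces to $N_1=\lambda xy.yx$ with probability $\frac12$, so $N_1\equiv M$. But $\|N_1\Omega\mathbf I\|=0$ and $\|M\Omega\mathbf I\|=\frac12$, a contradiction. ∎

Thus neither probabilistic Lévy–Longo trees nor a bisimilarity that matches head normal forms can characterise lazy contextual equivalence on all terms.

**Remark.** The types outside $W$ account exactly for the missing convergence test. Add a constructor $M;N$, which evaluates $M$ to an abstraction, discards it in one step, and continues with $N$. In the canonical model, put $⟦M;N⟧_\alpha=⟦M⟧_\varepsilon⟦N⟧_\alpha$, with a factor $t$ when counting steps.

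Section 3 still applies, because the new clause is linear in $⟦M⟧_\varepsilon$ and Lemma 1 is no longer needed. In Definition 4, for an arbitrary monomial $\theta=y^1_{\beta_1}\cdots y^r_{\beta_r}$, take

$$B_\theta=(y^1\vec Q^{\,1});\big(\cdots;\big((y^r\vec Q^{\,r});\lambda w.\Omega\big)\big),$$

where $\vec Q^{\,i}$ is built from the closed terms $P_{1,\gamma}$ for the children $\gamma$ of $\beta_i$. Then $⟪B_\theta⟫_\varepsilon$ is a product of factors with disjoint tags, so Lemma 8.1 holds. The remaining proofs are unchanged. The canonical model is therefore fully abstract for the extended calculus.

## 5 Conclusion

We have given a fully abstract model of the lazy call-by-name probabilistic λ-calculus. Soundness follows from a count of final types. Completeness follows from separation, with η-expansion supplying the test that the language lacks. For closed terms $M$ and $N$, the following are now known to be equivalent:

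1. $M$ and $N$ are contextually equivalent;
2. they are coupled logically bisimilar [9];
3. they are environmentally bisimilar [16];
4. they have the same weight at every type of $W$ (this paper).

The last condition is the only one that mentions no other terms. On choice-free terms it amounts, by [9], to equality of Lévy–Longo trees. Theorem 12 shows that this description does not extend to terms with choices.

Two questions are left open. Our separation argument uses subtraction, so it does not characterise the contextual preorder. We also do not know whether lazy contextual equivalence is decidable on finite normal forms.
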